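\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{A short proof of the low frequency dispersive estimate
for the Schr\"odinger group in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moulin and Vodev showed that the low frequency part of $e^{it(-\Delta+V)}$
on $\R^n$, $n\ge4$, maps $L^1$ to $L^\infty$ with norm $O(|t|^{-n/2})$ if $V$
satisfies an integral condition of Kato type and zero is a regular point.
We give an elementary proof, based on the modulus of the Gaussian kernel at
complex times and on a Neumann series. It also covers the endpoint of their
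condition on $V$.
\end{abstract}

\section{Introduction and statement of results}

Let $n\ge4$ and let $V$ be a real-valued measurable function on $\R^n$, not
necessarily bounded, such that
\begin{equation}\label{hyp}
[V]_{n-2}+[V]_{(n-2)/2}<\infty,\qquad\mbox{where}\quad
[V]_\alpha=\sup_{y\in\R^n}\int_{\R^n}\frac{|V(x)|}{|x-y|^{\alpha}}\,dx .
\end{equation}
Then $[V]_\alpha$ is also finite for all intermediate $\alpha$, in particular
for $\alpha=n-3$. We write $G_0$ for $-\Delta$ on $L^2(\R^n)$. Schur's test,
applied to $|V|^{1/2}G_0^{-1}|V|^{1/2}$, gives
\begin{equation}\label{form}
\int|V||u|^2dx\le C[V]_{n-2}\|\nabla u\|_{L^2}^2,\qquad u\in H^1 .
\end{equation}
Hence $-\Delta+V$ is symmetric on
${\cal D}=\{u\in H^1:-\Delta u+Vu\in L^2\}$, and $G$ will stand for its
self-adjoint extension (see Remark 2). As in \cite{MV}, zero is called a
regular point for $G$ if $1+VG_0^{-1}$ has a bounded inverse on $L^1$. We
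denote this inverse by $T$ and its norm on $L^1$ by $\|T\|$.

The $L^1\to L^\infty$ decay of $e^{itG}$ on the absolutely continuous subspace
was established by Journ\'e, Soffer and Sogge \cite{JSS}, and by Yajima
\cite{Y} through the wave operators, under decay and regularity assumptions on
$V$. In dimension three, conditions on the size of $V$ can replace regularity
\cite{RS}, \cite{BG}. For $n\ge4$ they cannot, by a counterexample of Goldberg
and Visan \cite{GV}, and the high frequency estimates of Vodev \cite{V} for
rough potentials lose derivatives. Moulin and Vodev \cite{MV} proved that there
is no such obstruction at low frequency.

To state their result, fix $\chi_1\in C^\infty(\R)$ which vanishes on
$(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $a>0$ put
$\eta_a(\lambda)=1-\chi_1(\lambda/a)$ if $\lambda\ge0$, and
$\eta_a(\lambda)=0$ if $\lambda<0$.

\begin{Theorem}\label{main}
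Suppose that $n\ge4$, that \eqref{hyp} holds and that zero is a regular point
for $G$. There are constants $a_0,C>0$ such that, for all $0<a\le a_0$,
\begin{equation}\label{disp}
\left\|e^{itG}\eta_a(G)\right\|_{L^1\to L^\infty}\le C|t|^{-n/2},\qquad t\ne0 .
\end{equation}
\end{Theorem}

\noindent{\bf Remark 1.} Theorem 1.1 of \cite{MV} is this statement under the
assumption $[V]_{n-2}+[V]_{(n-2)/2-\epsilon}<\infty$ for some small
$\epsilon>0$, which implies \eqref{hyp}. It is conjectured there that the
exponent $(n-1)/2$ suffices. We do not address that conjecture.

\medskip

\noindent{\bf Remark 2.} For bounded $V$ we have ${\cal D}=H^2$ and $G$ is the
usual operator. In general, under the hypotheses of the theorem, the proof of
Proposition \ref{res} shows (after a dilation) that $-\Delta+V\pm i$ have dense
range on ${\cal D}$. So the extension $G$ exists and is unique.

\medskip

The proof in \cite{MV} treats each frequency scale separately. It derives $L^1$
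bounds for $\psi(h^2G)$ from the Helffer--Sj\"ostrand formula and estimates for
Hankel functions, takes kernel bounds for $e^{itG_0}\psi(h^2G_0)$ from
\cite{V}, runs two absorption arguments with Duhamel's formula, and then
integrates over the scales. We need none of these steps. We write the free
resolvent as $\int e^{z\zeta}e^{-zG_0}dz$ along a path which goes from $0$ to
$1$ and then vertically to $1\pm i\infty$. On the vertical part, the modulus of
the Gaussian alone gives both the decay $|z|^{-n/2}$ and the integrability of
$Ve^{-zG_0}$. The horizontal part, where the Gaussian is singular, is the same
for both signs, so the purely horizontal terms of the Born series cancel in
Stone's formula. In each remaining term we take the decay from the factor with
the largest $|z|$ and integrate the others.

Several ingredients come from earlier work. The expansion around $T$ in $L^1$
is that of \cite{MV}, and \eqref{int} below plays the role of their
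Proposition 2.3. Time integrability in this strong sense is used by Moulin
\cite{M} for the wave equation and underlies the Wiener algebra method of
Beceanu and Goldberg \cite{BG}. Summing the whole Born series under a Kato norm
goes back to Rodnianski and Schlag \cite{RS}. Taking the decay from the longest
time interval is a standard device, which appears in \cite{MV} as a splitting
at $t/2$. The weight in Lemma \ref{zero} is used as in Combes and Thomas
\cite{CT}. The Laplace formula for the resolvent is classical, but we have not
seen this bent path used for the present purpose.

\section{Preliminary estimates}

From now on $C$ denotes constants depending only on $n$. We use the bilinear
pairing $\langle u,v\rangle=\int uv\,dx$, and a star denotes the transpose with
respect to it. In this section we add to the hypotheses of Theorem \ref{main}
the condition
\begin{equation}\label{small}
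\delta\|T\|\le\varepsilon_n,\qquad\mbox{where}\quad
\delta=[V]_{n-3}+[V]_{(n-2)/2}.
\end{equation}
The constant $\varepsilon_n>0$ depends only on $n$ and will be decreased
finitely many times. In Section 3 we obtain \eqref{small} by a dilation.

For $\re z>0$, the operator $U(z)=e^{-zG_0}$ has the kernel $p(z,|x-y|)$, where
\begin{equation}\label{gauss}
p(z,r)=(4\pi z)^{-n/2}e^{-r^2/(4z)},\qquad
|p(z,r)|\le|z|^{-n/2}\exp\left(-\frac{r^2\,\re z}{4|z|^2}\right).
\end{equation}
Let $\Gamma^\pm$ be the segment $(0,1]$ followed by the vertical ray from $1$
to $1\pm i\infty$, and let
$\Omega^\pm=\{\zeta\in{\bf C}:|\zeta|\le3,\ \pm\im\zeta\ge0\}$. Put
$$
m(z)=\min(1,|z|),\qquad
c(z,\zeta)=\begin{cases}e^{z\zeta}-1&\mbox{on the segment},\\
e^{z\zeta}&\mbox{on the rays},\end{cases}
$$
so that $|c(z,\zeta)|\le e^3m(z)$ on $\Gamma^\pm\times\Omega^\pm$. Integrating
the kernels, we define
$$
A=\int_0^1U(\tau)\,d\tau,\qquad
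D^\pm(\zeta)=\int_{\Gamma^\pm}c(z,\zeta)U(z)\,dz,\quad\zeta\in\Omega^\pm .
$$

\begin{lemma}\label{free}
We have
\begin{gather}
b(r):=\int_{\Gamma^\pm}m(z)|p(z,r)|\,|dz|\le
C\left(r^{3-n}+r^{-(n-2)/2}\right),\label{b}\\
\int_{\Gamma^\pm}m(z)\|VU(z)h\|_{L^1}|dz|\le C\delta\|h\|_{L^1},
\qquad h\in L^1,\label{int}\\
A+D^\pm(\zeta)=(G_0-\zeta)^{-1},\qquad\zeta\in\Omega^\pm\setminus(0,3].\label{lap}
\end{gather}
\end{lemma}

{\it Proof.} On the segment, $m(\tau)\le\tau^{1/2}$. On the ray,
$\rho=1+|\im z|$ satisfies $|z|\le\rho\le2|z|$. Thus \eqref{gauss} gives
$$
b(r)\le\int_0^\infty\tau^{(1-n)/2}e^{-r^2/(4\tau)}d\tau
+2^{n/2}\int_0^\infty\rho^{-n/2}e^{-r^2/(4\rho^2)}d\rho .
$$
Both integrals converge since $n>3$, and they are homogeneous in $r$ of degrees
$3-n$ and $-(n-2)/2$. This proves \eqref{b}, and \eqref{int} follows by
Fubini's theorem.

The kernel of $A+D^\pm(\zeta)$ is $\int_{\Gamma^\pm}e^{z\zeta}p(z,r)dz$. If
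$\pm\im\zeta>0$, this integral converges in $L^1(\R^n)$, because the kernel of
$U(z)$ has $L^1$ norm $(|z|/\re z)^{n/2}$. Its Fourier transform is
$\int_{\Gamma^\pm}e^{-z(|\xi|^2-\zeta)}dz=(|\xi|^2-\zeta)^{-1}$. If $\zeta$ is
real and $\zeta\le0$, the integrand is $O(|z|^{-n/2})$ for $\re z\ge1$. Cauchy's
theorem then replaces $\Gamma^\pm$ by $(0,\infty)$, which gives the usual
formula for the kernel of $(G_0-\zeta)^{-1}$. \eproof

It is convenient to work in the Banach space
$$
Y=\{u\in L^\infty:Vu\in L^1\},\qquad\|u\|_Y=\|u\|_{L^\infty}+\|Vu\|_{L^1}.
$$
By \eqref{hyp} and \eqref{gauss}, each $U(z)$ maps $L^1$ into $Y$. The kernel of
$A$ is at most $Cr^{2-n}e^{-r^2/8}$, where $r=|x-y|$, and that of
$D^\pm(\zeta)$ is at most $Cb(r)$ in modulus. Hence $VA$ is bounded on $L^1$,
both $A$ and $D^\pm(\zeta)$ map $C_0^\infty$ into $Y$, and
\begin{equation}\label{DV}
\|VD^\pm(\zeta)\|_{L^1\to L^1}+\|D^\pm(\zeta)V\|_{Y\to Y}\le C\delta .
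\end{equation}

\begin{lemma}\label{zero}
The operator $1+VA$ has an inverse $S$ on $L^1$ with $\|S\|\le2\|T\|$. The
transpose $S^*=(1+AV)^{-1}$ maps $Y$ into $Y$, and $VS^*=SV$ on $Y$.
\end{lemma}

{\it Proof.} By \eqref{lap}, $1+VA=T^{-1}-VD^+(0)$, so the first claim follows
from \eqref{DV} and \eqref{small}. Let $u\in Y$ and $v=S^*u\in L^\infty$, so
that $v+AVv=u$. It suffices to show that $Vv\in L^1$, since multiplying this
equation by $V$ then gives $Vv=SVu$. Let $w(x)=e^{-\theta|x|}$ with
$0<\theta\le1$. Then $wVv\in L^1$ by \eqref{hyp}, and
$$
(1+VA)(wVv)=wVu+V(Aw-wA)Vv .
$$
Since $|w(x)-w(y)|\le\theta e^{r}w(y)$, the kernel of $Aw-wA$ is at most
$C\theta r^{2-n}w(y)$ in modulus. Therefore
$$
\|wVv\|_{L^1}\le\|S\|\left(\|Vu\|_{L^1}+C\theta[V]_{n-2}\|wVv\|_{L^1}\right).
$$
For small $\theta$ this yields $\|wVv\|_{L^1}\le2\|S\|\,\|Vu\|_{L^1}$, and we
let $\theta\to0$. \eproof

Set $M=SV=VS^*:Y\to L^1$. Lemma \ref{zero} and \eqref{int} imply that
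$\|S^*\|_{Y\to Y}\le2\|T\|$ and
\begin{gather}
\langle Mu,v\rangle=\langle u,Mv\rangle,\qquad u,v\in Y,\label{sym}\\
\int_{\Gamma^\pm}m(z)\|MU(z)h\|_{L^1}|dz|\le C\varepsilon_n\|h\|_{L^1},
\qquad h\in L^1.\label{intM}
\end{gather}
Fix $f,g\in C_0^\infty(\R^n)$. For $k\ge0$ and $z=(z_0,\dots,z_k)$ define
\begin{gather}
Q_k(z)=\left\langle U(z_0)\,MU(z_1)\cdots MU(z_k)\,Sf,\,Sg\right\rangle,\nonumber\\
F^\pm(\zeta)=\sum_{k=0}^\infty(-1)^k\int_{(\Gamma^\pm)^{k+1}}
Q_k(z)\prod_{l=0}^kc(z_l,\zeta)\,dz_0\cdots dz_k .\label{F}
\end{gather}

\begin{prop}\label{res}
The sum and the integrals in \eqref{F} converge absolutely, with a majorant
independent of $\zeta\in\Omega^\pm$. The functions $F^\pm$ are continuous on
$\Omega^\pm$ and coincide on $[-3,0]$. For non-real $\zeta\in\Omega^\pm$,
\begin{equation}\label{R}
\left\langle(G-\zeta)^{-1}f,g\right\rangle=\langle S^*Af,g\rangle+F^\pm(\zeta).
\end{equation}
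\end{prop}

{\it Proof.} We have $Sg=g-SVAg=g-VS^*Ag$ with $S^*Ag\in L^\infty$. By
\eqref{b} and \eqref{hyp}, the convolution $b(|\cdot|)*|Sg|$ is therefore
bounded, say by $B$, and
$$
\int_{\Gamma^\pm}m(z_0)|\langle U(z_0)h,Sg\rangle|\,|dz_0|\le B\|h\|_{L^1},
\qquad h\in L^1 .
$$
Applying \eqref{intM} in $z_1,\dots,z_k$ successively, we see that the integral
of $|Q_k|\prod_le^3m(z_l)$ is at most $e^3B(C\varepsilon_n)^k\|Sf\|_{L^1}$. This
gives the majorant, and continuity follows by dominated convergence. Writing
$D=D^\pm(\zeta)$, we get from Fubini's theorem
\begin{equation}\label{F2}
F^\pm(\zeta)=\sum_{k=0}^\infty\left\langle(-DM)^kDSf,Sg\right\rangle .
\end{equation}
On $[-3,0]$ we have $D^+=D^-$ by \eqref{lap}, and hence $F^+=F^-$.

Now let $\zeta$ be non-real. Put $u_0=S^*Af\in Y$. Then $Sf=f-Vu_0$, so
$DSf\in Y$. By \eqref{DV} and \eqref{small}, $DM=DVS^*$ has norm at most $1/2$
on $Y$, and we may define
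$$
u_1=S^*\sum_{k=0}^\infty(-DM)^kDSf\in Y .
$$
We have $(1+AV)u_0=Af$ and $(1+AV)u_1=D(Sf-Vu_1)$. Adding these identities, we
find that $u=u_0+u_1$ satisfies
$$
u=(A+D)(f-Vu)=(G_0-\zeta)^{-1}(f-Vu).
$$
As $u\in Y$, we have $|V|^{1/2}u\in L^2$, so $Vu\in H^{-1}$ by \eqref{form}.
Thus $u\in H^1$ and $(-\Delta+V-\zeta)u=f$. In other words, $u\in{\cal D}$ and
$u=(G-\zeta)^{-1}f$. Pairing with $g$ and using \eqref{F2}, we obtain
\eqref{R}. \eproof

\section{Proof of Theorem \ref{main}}

The theorem reduces by scaling to the next statement.

\begin{prop}\label{unit}
Assume the hypotheses of Theorem \ref{main} and \eqref{small}. Then, with $C_1$
depending only on $n$ and $\chi_1$,
$$
\left\|e^{itG}\eta_1(G)\right\|_{L^1\to L^\infty}\le C_1\|T\|^2|t|^{-n/2},
\qquad t\ne0 .
$$
\end{prop}

Indeed, let $(\Lambda u)(x)=u(a^{-1/2}x)$. The operator
$G_a=a^{-1}\Lambda G\Lambda^{-1}$ has the potential
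$V_a(x)=a^{-1}V(a^{-1/2}x)$, and
$$
[V_a]_\alpha=a^{(n-2-\alpha)/2}[V]_\alpha,\qquad
1+V_aG_0^{-1}=\Lambda\left(1+VG_0^{-1}\right)\Lambda^{-1}.
$$
So $\|T\|$ is unchanged, and $V_a$ satisfies \eqref{small} as soon as
$$
\left(a^{1/2}[V]_{n-3}+a^{(n-2)/4}[V]_{(n-2)/2}\right)\|T\|\le\varepsilon_n .
$$
This determines $a_0$. Since
$e^{itG}\eta_a(G)=\Lambda^{-1}e^{iatG_a}\eta_1(G_a)\Lambda$ and
$\|\Lambda f\|_{L^1}=a^{n/2}\|f\|_{L^1}$, Proposition \ref{unit} gives
\eqref{disp} with the constant $C_1\|T\|^2$.

\medskip

{\it Proof of Proposition \ref{unit}.} By Proposition \ref{res} and Stone's
formula, the spectral measure of $G$ associated with $f$ and $g$ is absolutely
continuous on $(-3,3)$, with density $(2\pi i)^{-1}(F^+-F^-)$. This density
vanishes for $\lambda\le0$. We may therefore replace $\eta_1$ by the smooth
function $\phi(\lambda)=1-\chi_1(|\lambda|)$, which is supported in $[-2,2]$.
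Inserting \eqref{F}, we get
\begin{equation}\label{stone}
\left\langle e^{itG}\eta_1(G)f,g\right\rangle=\frac1{2\pi i}\sum_{k=0}^\infty(-1)^k
\left(\int_{(\Gamma^+)^{k+1}}-\int_{(\Gamma^-)^{k+1}}\right)Q_k(z)J_k(t,z)\,dz,
\end{equation}
where
$$
J_k(t,z)=\int_\R e^{it\lambda}\phi(\lambda)\prod_{l=0}^kc(z_l,\lambda)\,d\lambda .
$$
The two integrals over the cube $(0,1]^{k+1}$ cancel. The rest of
$(\Gamma^\pm)^{k+1}$ is covered by the sets
$$
E_j^\pm=\left\{z\in(\Gamma^\pm)^{k+1}:|z_j|=\max_l|z_l|>1\right\},
\qquad0\le j\le k .
$$

We first bound $J_k$. Write
$c(z_l,\lambda)=m(z_l)e^{i\lambda\im z_l}q_l(\lambda)$, where
$q_l(\lambda)=(e^{z_l\lambda}-1)/z_l$ on the segment and
$q_l(\lambda)=e^\lambda$ on the rays. On $[-2,2]$, each $q_l$ and all its
derivatives are bounded by $e^2$. The derivatives of $q_0\cdots q_k$ of order at
most $n$ are thus bounded by $(k+1)^ne^{2(k+1)}$, and $n$ integrations by parts
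give
\begin{equation}\label{J}
|J_k(t,z)|\le C_\phi C^k(1+|s|)^{-n}\prod_{l=0}^km(z_l),\qquad
s=t+\sum_{l=0}^k\im z_l .
\end{equation}
Here and below $C_\phi$ depends only on $n$ and $\phi$.

Next we bound $Q_k$ on $E_j^\pm$. By \eqref{sym} and the symmetry of $U(z_l)$,
we can move all the factors standing to the left of $U(z_j)$ onto $Sg$. This
gives $Q_k(z)=\langle U(z_j)f_j,g_j\rangle$, where
$$
f_j=MU(z_{j+1})\cdots MU(z_k)Sf,\qquad g_j=MU(z_{j-1})\cdots MU(z_0)Sg,
$$
with $f_k=Sf$ and $g_0=Sg$. Hence, by \eqref{gauss},
\begin{equation}\label{Q}
|Q_k(z)|\le|z_j|^{-n/2}\|f_j\|_{L^1}\|g_j\|_{L^1}.
\end{equation}
On $E_j^\pm$ we also have $|t|\le|s|+(k+1)|z_j|\le(k+1)(1+|s|)|z_j|$. Combining
this with \eqref{J} and \eqref{Q}, we obtain
$$
|t|^{n/2}|Q_k(z)J_k(t,z)|\le C_\phi C^k(1+|s|)^{-n/2}
\|f_j\|_{L^1}\|g_j\|_{L^1}\prod_{l\ne j}m(z_l),\qquad z\in E_j^\pm .
$$
The variable $z_j$ lies on the vertical ray and enters the right-hand side only
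through $s$. Integration in $z_j$ therefore contributes at most
$\int_\R(1+|s|)^{-n/2}ds\le2$. We integrate each of the other $k$ variables over
$\Gamma^\pm$ by \eqref{intM}, starting with the leftmost factors of $f_j$ and
$g_j$. The result is
$$
|t|^{n/2}\int_{E_j^\pm}|Q_kJ_k|\,|dz|\le
C_\phi(C\varepsilon_n)^k\|Sf\|_{L^1}\|Sg\|_{L^1}.
$$
Take $\varepsilon_n$ so small that $C\varepsilon_n\le1/2$, and sum over the two
signs, over $0\le j\le k$ and over $k\ge0$. By \eqref{stone} and Lemma
\ref{zero},
$$
\left|\left\langle e^{itG}\eta_1(G)f,g\right\rangle\right|\le
C_1\|T\|^2|t|^{-n/2}\|f\|_{L^1}\|g\|_{L^1}.
$$
Since $C_0^\infty$ is dense in $L^1\cap L^2$, the proposition follows. \eproof

\end{document}
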